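# Short proofs of the Deruelle–Miyazaki–Motegi theorems on seiferters for torus knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the three main theorems of *Networking Seifert surgeries on knots III*. Explicit braids give the existence theorems, and one signature computation gives the obstruction to a single band move. No classification theorem for seiferters is used.

## 1. Results

We follow the terminology of [DMM3]. Write $K(m)$ for integral $m$-surgery on a knot $K\subset S^3$. Seifert fibrations may have degenerate fibres (of index 0).

A *seiferter* for $(K,m)$ is an unknot in $S^3\setminus K$, not split from $K$, that becomes a fibre in a Seifert fibration of $K(m)$. An *annular pair* is a pair of unknots that cobound an annulus in $S^3$ and become fibres of one such fibration. Either is *hyperbolic* if its union with $K$ is a hyperbolic link. A surgery on a torus knot, or on the unknot $O$, is a *spreader* if it has a hyperbolic seiferter or a hyperbolic annular pair.

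For $K=T_{p,q}$ with $|p|>q\ge2$, the *basic seiferters* are a meridian $\mu$ and the cores $s_p,s_q$ of the two Heegaard solid tori. Let $t$ be a regular fibre of the exterior of $K$. An *$m$-move* replaces a knot in the exterior by a band sum with a curve of slope $m$ on $\partial N(K)$.

The following are Theorems 1.7–1.9 of Deruelle, Miyazaki and Motegi [DMM3].

**Theorem A.** *For every integer $m$, the surgery $(O,m)$ has infinitely many hyperbolic seiferters and infinitely many hyperbolic annular pairs, and $(T_{p,2},m)$ has a hyperbolic annular pair. Thus all these surgeries are spreaders.*

**Theorem B.** *Each of the surgeries $(K,m)$ below has a hyperbolic seiferter that cannot be obtained from a basic seiferter or from $t$ by $m$-moves:*

1. *$(T_{p,q},pq)$, where $q\ge2$ and $(p,q)\ne(\pm3,2)$;*
2. *$(T_{2n\pm1,n},\,n(2n\pm1)-1)$, where $n\ge2$.*

**Theorem C.** *Let $q\ge3$ and $m\ne pq,\,pq\pm1$. Every seiferter for $(T_{p,q},m)$ is obtained from a basic seiferter or from $t$ by $m$-moves. A hyperbolic seiferter requires at least two moves.*

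### Previous proofs and what is new

The only previous proofs I know are those of [DMM3]. The new contribution here is the proofs.

| Theorem | Proof in [DMM3] | Proof here |
|---|---|---|
| A | Sequences of diagram isotopies; hyperbolicity of two-bridge and Montesinos links; [DMM1, Theorems 3.24, 6.21] | One pure 3-braid and one Möbius band |
| B | Seiferters imported from [MM, DMM2]; diagram isotopies; the classification [DMM1, Corollary 3.15] | Two explicit braid families, verified directly |
| C | The classification of seiferters for reducible surgeries [DMM1, Theorem 3.19, Corollary 3.21]; the band sum theorem of [IM] | Two consecutive signature jumps with the same sign |

The signature argument also proves more: for $q\ge3$, no band sum of $T_{p,q}$ with a basic seiferter is even slice.

Three short steps are kept from [DMM3]: the use of linking numbers modulo $m$, and the applications of (U) and (E) below. The examples are modelled on theirs.

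## 2. Tools

We use these standard results.

**(H) Braids** [Th, FM]. A braid is *periodic* if some positive power of it is a power of the full twist. It is *reducible* if it permutes, up to isotopy, a nonempty family of disjoint circles, each surrounding at least two but not all of the marked points. If a braid is neither, its closure together with its axis is hyperbolic. If a periodic $w$-braid closes to a knot, that knot is $T_{w,j}$ for some $j$.

**(D) Dehn filling** [Th]. After finitely many slopes are excluded on each cusp of a finite-volume hyperbolic 3-manifold, filling any set of cusps gives a hyperbolic manifold.

**(P) Primitive curves** [OZ, Z]. Let $0<k<w$ be coprime, and let $J\subset\mathbb Z/w$ consist of $k$ consecutive residues. Follow the cycle $i\mapsto i+k$, or its inverse, writing $u$ at elements of $J$ and $v$ elsewhere. The resulting word is primitive in the free group on $u,v$. Attaching a 2-handle to a genus two handlebody along a curve that is primitive in $\pi_1$ gives a solid torus.

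**(U) Uniqueness of fibrations** [JWW, Corollary 3.12]. Suppose an orientable Seifert manifold over $S^2$ has exactly three exceptional fibres, all nondegenerate, and two of the indices are coprime and at least 3. Then its Seifert fibration is unique up to isotopy. It has no degenerate fibration, since those occur only on connected sums of lens spaces and copies of $S^1\times S^2$ [He].

**(E) Bands** (Scharlemann–Thompson [ST]; Hirasawa–Shimokawa [HS, Theorem 1.6]). Let $L$ be an oriented link all of whose Seifert surfaces are connected. If an oriented band move increases the maximal Euler characteristic of a Seifert surface, then the band lies in a minimal genus Seifert surface of $L$.

We also use two elementary observations.

**Twisting.** Let $C$ be a link of unknots disjoint from $K$. A Seifert fibration of the exterior of $C$ in $K(m)$ extends over $N(C)$, with the components of $C$ as fibres. Twisting along a component of $C$ changes neither this exterior nor the exterior of $K\cup C$ in $S^3$. A $j$-fold twist along a meridian of $K$ preserves the knot type of $K$ and adds $j$ to the slope.

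**Linking test.** In a pure positive power of a braid, let $\ell(i,j)$ be the linking number of strands $i$ and $j$. If the braid is periodic, all these numbers are equal. If a reducing circle surrounds $i$ and $j$ but not $k$, then $\ell(i,k)=\ell(j,k)$.

**Lemma 1.** *Let $w\ge3$ be odd. Suppose a $w$-braid, regarded as a mapping class of the sphere with only its $w$ points marked, is a rotation permuting those points in one cycle. Then the braid is not reducible.*

*Proof.* The orbit of a reducing circle bounds $r$ disjoint discs with $d$ marked points each, where $rd=w$ and $r,d>1$. Since $w$ is odd, $r\ge3$. Make the circles geodesic in a rotation-invariant hyperbolic metric on the punctured sphere. The rotation now permutes the discs. Each disc is preserved by a rotation of order $d$, so it contains a pole. But there are only two poles. ∎

Taking mirror images, we assume $p>0$ from now on.

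## 3. Proof of Theorem A

### The unknot

Let $z_1\cup c\cup z_2$ be the closure of the pure 3-braid $\sigma_1^2\sigma_2^{-2}$, with $c$ the middle strand. Let $O$ be its axis. The pairwise linking numbers of the strands are $1,-1,0$. They are distinct, so the four-component link is hyperbolic by the linking test and (H).

In $O(0)=S^2\times S^1$, the complement of the three strands is a bundle over $S^1$ with fibre a thrice-punctured sphere. The pure mapping class group of this surface is trivial. So the complement is a product, and in particular is Seifert fibred.

In the sublink $O\cup z_1\cup z_2$, the $z_i$ are two parallel meridians of $O$. In the sublink $c\cup z_1\cup z_2$, they are two parallel meridians of $c$. Twist $a$ times along $z_1$ and $m-a$ times along $z_2$. Then $O$ and $c$ remain unknotted, $c\cup z_1$ remains a Hopf link, and the slope $0$ becomes $m$.

For large $a$, both $O\cup c$ and $O\cup c\cup z_1$ are hyperbolic by (D). A Hopf link bounds an annulus. Hence $c$ is a hyperbolic seiferter and $\{c,z_1\}$ is a hyperbolic annular pair for $(O,m)$. Infinitely many are distinct, because
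$$\operatorname{lk}(O,c)=1+a-(m-a).$$

### The knots $T_{p,2}$

Let $p\ge3$ be odd. Let $\{(z,\varphi):|z|\le2\}$ be a zero-framed neighbourhood of an unknot $s=\{z=0\}$. The Möbius band
$$M=\{(re^{ip\varphi/2},\varphi):-1\le r\le1,\ 0\le\varphi\le2\pi\}$$
has core $s$, boundary $K=T_{p,2}$ and boundary slope $2p$.

In the disc $\varphi=0$, let $c$ be the circle with diameter $[-\frac12,\frac32]$. It is a meridian of $K$ and also a meridian of $s$. It meets $M$ once. Twisting along $c$ preserves the knot type of $K$ and the Hopf link $s\cup c$, and reaches every integral slope. It therefore suffices to show that $\{s,c\}$ is a hyperbolic annular pair for $(K,2p)$.

*Both curves are fibres.* In $K(2p)$, a meridian disc of the surgery solid torus caps $M$ to a projective plane $\Pi$. Let $K^*$ be the core of that solid torus. Shrink $c$ around $z=1$ to a meridian on $\partial N(K)$, and then push it to $K^*$. Throughout this isotopy it meets $\Pi$ transversally in one point. So the isotopy extends to an ambient isotopy preserving $\Pi$.

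This carries $s$ to a one-sided simple closed curve in the open Möbius band $\Pi\setminus K^*$. Any such curve is isotopic there to $s$. Thus the exterior of $c\cup s$ in $K(2p)$ is homeomorphic to that of $K^*\cup s$. The latter is the exterior of $K\cup s$ in $S^3$, which is Seifert fibred.

*The link is hyperbolic.* The function $\arg z$ is monotone on both $K$ and $c$, so $K\cup c$ is a closed $(p+1)$-braid with axis $s$. In its $p$-th power, two strands of $K$ have linking number $\pm2$, while $c$ links each of them $\pm1$ times. So the braid is not periodic.

Forgetting $c$ leaves a rotation of order $p$. By Lemma 1, a reducing circle must surround either $c$ and exactly one point of $K$, or all the points of $K$ and not $c$. In the first case its image surrounds $c$ and a different point of $K$, so the two circles cannot be disjoint. In the second case $p$ divides $\operatorname{lk}(K,c)=\pm1$. Both are impossible, and (H) applies. ∎

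## 4. Proof of Theorem B

We use a version of Berge's doubly primitive construction [Be].

**Lemma 2.** *Let $V$ be the exterior of an unknot $c$. Suppose a twice-punctured torus $P$, with boundary essential in $\partial V$, cuts $V$ into two genus two handlebodies. Let $K\subset P$ be nonseparating and primitive in both, and let $m$ be its framing by $P$. Then $c$ is a Seifert fibre in $K(m)$.*

*Proof.* Surgery on $K\subset V$ attaches a 2-handle along $K$ to each handlebody and turns $P$ into an annulus. By (P), the result is two solid tori glued along this annulus. The annulus is essential in each boundary torus, because its complement there is an annulus of $\partial V$. Its fibration by circles therefore extends to Seifert fibrations of both solid tori, and then over $N(c)$. ∎

In both applications, $K$ is a closed $w$-braid with axis $c$. Each handlebody is cut into a ball by two discs $X,Y$, with dual generators $x,y$. Every strand crosses $X$ once. A block of $k$ consecutive strands crosses $Y$, once each and in the same direction. Then $K$ is primitive if

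$$k=1,\quad\text{or the braid permutation is } i\mapsto i\pm k \pmod w. \tag{1}$$

In the first case $K$ reads $x^wy$. In the second, apply (P) to the basis $xy,x$.

### The surgeries $(T_{p,q},pq)$

Put $w=p+q$. Take the Lorenz braid in which the first $p$ strands cross over the last $q$, with $pq$ positive crossings. Its permutation is $i\mapsto i+q\equiv i-p$.

Draw its closure $K$ on the annulus $(\text{diameter})\times S^1$ in $V=D^2\times S^1$. Add an unknotted tube as a bridge, so that the $p$ strands run over it and the $q$ strands pass under it. This gives a twice-punctured torus $P\supset K$. Capping $P$ with two meridian discs of $c$ gives a Heegaard torus of $S^3$. On it we see $K=T_{p,q}$, with framing $pq$.

For the two discs $X$, take the halves of a meridian disc of $V$ away from the bridge. For the discs $Y$, take a cross-section of the bridge ($k=p$) and the disc under its arch ($k=q$). By (1) and Lemma 2, $c$ is a seiferter for $(K,pq)$.

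*Hyperbolicity.* The braid is not periodic, by (H), since $w\notin\{p,q\}$. Two strands cross exactly when just one of them lies in the block $Q$ of the last $q$ positions. So in the $w$-th power,
$$\ell(0,d)=\tfrac12\,|Q\,\triangle\,(Q+d)|=\min(|d|,q)\qquad(0<|d|\le w/2).$$
In particular, $\ell(0,d)=1$ only for $d=\pm1$.

The orbit of a reducing circle would partition $\mathbb Z/w$ into the cosets of a proper nontrivial subgroup $G$. Since $1\notin G$, the linking test gives $1+G\subset\{1,-1\}$. This forces $G=\{0,-2\}$ and $w=4$, whereas $w\ge5$. Thus $c$ is hyperbolic.

### The lens surgeries

Let $\varepsilon=\pm1$, $n\ge2$ and $w=2n+\varepsilon$. Take $\sigma_i$ to be a counterclockwise half twist, and put
$$\delta_s=\sigma_1\cdots\sigma_{s-1},\qquad u_{s,r}=\sigma_{s-r}^{-1}\cdots\sigma_{s-1}^{-1},\qquad \beta=\delta_w^{\,n}\,u_{w,w-1}^{\,\varepsilon},$$
with $u_{s,0}=1$. Let $K$ be the closure of $\beta$ and $c$ its axis.

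*The knot is $T_{2n-\varepsilon,n}$.* The relations $\delta_s\sigma_i=\sigma_{i+1}\delta_s$ for $i\le s-2$ give $\delta_su_{s,r}=u_{s,r-1}\delta_{s-1}$. Hence
$$\delta_s^{\,j}u_{s,r}=u_{s,r-j}\,\delta_{s-1}^{\,j}\qquad(0\le j\le r<s).$$
Write $\sim$ for conjugation combined with one Markov move. For $\varepsilon=1$,
$$\beta=u_{2n+1,n}\,\delta_{2n}^{\,n}\ \sim\ \delta_{2n}^{\,n}u_{2n,n-1}=\delta_{2n}\delta_{2n-1}^{\,n-1}\ \sim\ \delta_{2n-1}^{\,n}.$$
For $\varepsilon=-1$,
$$\beta\ \sim\ \delta_{2n-1}^{\,n}u_{2n,2n-1}^{-1}=u_{2n,n-1}^{-1}\delta_{2n}^{\,n}\ \sim\ \delta_{2n}^{\,n}u_{2n+1,n}^{-1}=\delta_{2n+1}^{\,n}.$$

*The surface $P$.* The braid $\delta_w$ carries the leftmost point to the right end below the other points. The braid $u_{w,w-1}$ carries it there above them.

For $-1\le\tau\le1$, let $C_\tau\subset\widehat{\mathbb C}$ be the circle tangent to $\mathbb R$ at $0$ and passing through $2i/\tau$. Thus $C_0=\mathbb R\cup\{\infty\}$. Start with $w$ points near $0$ on $C_{-1}$, and realize $\beta$ in four steps:

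1. Move all the points $n$ places counterclockwise along $C_{-1}$.
2. Deform $C_{-1}$ to $C_1$ through the $C_\tau$, keeping the points near $0$.
3. Move all the points $\varepsilon$ places clockwise along $C_1$.
4. Reverse step 2.

The permutation is $i\mapsto i-n-\varepsilon\equiv i+n \pmod w$.

The circles sweep out a torus containing $K$, which cuts $\widehat{\mathbb C}\times S^1$ into two solid tori. The curve $\{\infty\}\times S^1$ meets each in an arc. Consider the vertical rays from $2i/\tau$ to $\infty$ that avoid $0$. They sweep out a disc $Y_-$ for $\tau\le0$ and a disc $Y_+$ for $\tau\ge0$. These discs show that both arcs are boundary-parallel.

Removing a neighbourhood of $\{\infty\}\times S^1$ therefore leaves $V$ cut into two genus two handlebodies by a twice-punctured torus $P$. The curve $K$ is nonseparating in $P$, since it has nonzero winding number. In each handlebody, take for $X$ a level meridian disc at a time when the arc is absent. The disc $Y_-$ is crossed by $n$ consecutive strands, in step 1. The disc $Y_+$ is crossed by one strand, in step 3. By (1) and Lemma 2, $c$ is a seiferter for the framing $m$ given by $P$.

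*The slope.* This framing is given by the tangent vectors to the circles at the moving points. So $m$ is the exponent sum of $\beta$ plus the total number of counterclockwise turns of these vectors. Step 1 contributes $n$ turns, step 3 contributes $-\varepsilon$, and steps 2 and 4 cancel. Thus
$$m=(w-1)(n-\varepsilon)+(n-\varepsilon)=w(n-\varepsilon)=n(2n-\varepsilon)-1.$$

*Hyperbolicity.* On the sphere, $\beta$ preserves a circle through the marked points and each of its sides. It shifts the points by $n$ places, so it is a rotation of order $w$. By Lemma 1 it is not reducible. It is not periodic, by (H), since $w\notin\{2n-\varepsilon,n\}$. So $c$ is hyperbolic.

### These seiferters do not come from $m$-moves

An $m$-move preserves the linking number with $K$, up to sign, modulo $m$. For $K=T_{p,q}$, the basic seiferters and $t$ have linking numbers $1,p,q,pq$. Our seiferter has linking number $w$.

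In the first family, $w=p+q$ is coprime to $m=pq$. This leaves only the possibility $w\equiv\pm1$. But $1<p+q<pq-1$ when $(p,q)\ne(3,2)$.

In the second family $m=pq-1$, so $1,p,q,pq$ are all coprime to $m$. But $w>1$ divides $m$. ∎

## 5. Proof of Theorem C

Let $A$ be a Seifert form of an oriented link $L$, extended sesquilinearly over $\mathbb C$, and let $A^*$ be its conjugate transpose. For $0<\theta<1$ and $\omega=e^{2\pi i\theta}$, the Levine–Tristram signature $\operatorname{sig}_L(\theta)$ is the signature of
$$H_\theta=(1-\bar\omega)A+(1-\omega)A^*.$$
We need its elementary properties (see [Co]):

- An oriented band move changes it by at most 1.
- Changing a positive crossing to a negative one does not decrease it.
- It is additive under split union and vanishes for the unknot.
- For any knot, it vanishes when $\theta$ is small.

**Lemma 3.** *Let $a,b\ge3$ be coprime. Let $K=T_{a,b}$, and let $s$ be the oriented core with $\operatorname{lk}(K,s)=a$. Put $L_0=K$ and $L_1=K\cup(-s)$. For $e\in\{0,1\}$ and $N=a(b-e)$, the function $\operatorname{sig}_{L_e}$ is constant on $(0,\frac1N)$ and on $(\frac2N,\frac3N)$. Its two values differ by $\pm4$.*

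The method, computing signatures from finite-order monodromy, is classical; compare [Ne].

*Proof.* In $S^3\subset\mathbb C^2$, write $K=\{x^a+y^b=0\}$ and $s=\{y=0\}$. The function
$$\Phi=(x^a+y^b)/y^e$$
is homogeneous of degree $N$ for the action $\rho\cdot(x,y)=(\rho^bx,\rho^ay)$ of $\mathbb C^*$. Hence $\arg\Phi$ fibres $S^3\setminus L_e$. The closure $F$ of the fibre over $0$ is a Seifert surface for $L_e$. The monodromy $h$ is the action of $\zeta=e^{2\pi i/N}$.

*Where the signature jumps.* The circle action carries the positive push-off of a cycle $u$ to the negative push-off of $hu$, in the complement of $F$. So $A(u,v)=A^*(hu,v)$. Since $h$ has finite order and preserves $A$, the space $H_1(F;\mathbb C)$ is an orthogonal sum of eigenspaces $E_\lambda$. On $E_\lambda$ we have $A=\lambda A^*$.

On $E_1$ we get $H_\theta=|1-\omega|^2A$, whose signature is constant. Now let $\lambda=e^{2\pi i\tau}$ with $0<\tau<1$, and let $I=A-A^*$ be the intersection form. On $E_\lambda$,
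$$H_\theta=\frac{(1-\bar\omega)(\lambda-\omega)}{\lambda-1}\,I=\frac{2\sin(\pi\theta)\,\sin(\pi(\tau-\theta))}{\sin(\pi\tau)}\;iI .$$
So the signature jumps only at the points $k/N$, and the jump there is $-2\operatorname{sign}(iI|E_{\zeta^k})$. It remains to show that $E_\zeta$ and $E_{\zeta^2}$ are lines on which $iI$ has the same nonzero sign.

*The first two jumps.* The action of the positive reals identifies $\operatorname{int}F$ equivariantly with the curve $\Phi=1$. This is the curve $x^a=y^e-y^b$, with the origin removed if $e=1$. Filling its punctures does not change $E_\lambda$ for $\lambda\ne1$, because $h$ fixes the boundary classes.

The polynomial $y^e-y^b$ has $b$ simple roots. So the compactified curve has genus $(a-1)(b-1)/2$, and has the standard basis of holomorphic forms
$$\eta_{ij}=x^{i-a}y^{j-1}\,dy,\qquad i,j\ge1,\quad \gamma_{ij}:=ab-bi-aj>0.$$
We have $h^*\eta_{ij}=\zeta^{-\gamma_{ij}}\eta_{ij}$. The $\gamma_{ij}$ are distinct and at most $ab-a-b\le N-b$.

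Both $k=1$ and $k=2$ occur among the $\gamma_{ij}$. Indeed, as $k<a$, we can choose $1\le i<a$ with $bi\equiv-k\pmod a$. Then $j=(b(a-i)-k)/a$ is a positive integer, as $k<b$.

The conjugate forms $\bar\eta_{ij}$ have eigenvalues $\zeta^{-(N-\gamma_{ij})}$, where $3\le b\le N-\gamma_{ij}<N$. So for $k=1,2$, the $\zeta^{-k}$-eigenspace in $H^1$ is spanned by a single holomorphic form $\eta$. This eigenspace is Poincaré dual to $E_{\zeta^k}$. In both cases $i\int\eta\wedge\bar\eta>0$, so the signs agree. ∎

**Proposition 4.** *Let $K=T_{p,q}$ with $p>q\ge3$. Let $f$ be a basic seiferter with either orientation, or $t$ oriented parallel to $K$. Then every oriented band sum of $K$ and $f$ has nonzero signature on an interval. In particular it is knotted, and is not slice.*

*Proof.* Put $L=K\cup f$. It suffices to find an interval on which $|\operatorname{sig}_L|\ge2$.

Changing positive crossings unknots $K$, so $\operatorname{sig}_K\le0$. Lemma 3 with $e=0$ therefore gives $\operatorname{sig}_K=-4$ on $J=(\frac2{pq},\frac3{pq})$. There are three cases.

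- If $f$ is a meridian, one band move takes $L$ to $K$. So $\operatorname{sig}_L\le-3$ on $J$.
- If $f$ is a core or $t$, and links $K$ positively, then $L$ has a positive diagram. It is a positive braid with its axis, or the torus link $T_{2p,2q}$. Changing crossings splits off $f$ and unknots it. So $\operatorname{sig}_L\le-4$ on $J$.
- If $f$ is a core and links $K$ negatively, Lemma 3 with $e=1$ gives two intervals on which the values of $\operatorname{sig}_L$ differ by 4. ∎

*Proof of Theorem C.* Let $K=T_{p,q}$. The natural fibration of $K(m)$ has three exceptional fibres: $s_p$, $s_q$ and the surgery core $K^*$. Their indices are $p$, $q$ and $|pq-m|\ge2$, and $K^*$ is isotopic to $\mu$. By (U), every seiferter $c$ is isotopic in $K(m)$ to one of $s_p,s_q,\mu,t$.

A generic isotopy crosses $K^*$ finitely many times. Each crossing is a band sum with a meridian of $K^*$, that is, an $m$-move. This proves the first assertion.

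Now let $c$ be hyperbolic. At least one move is needed: $t$ is knotted, and for a basic seiferter $f$ the exterior of $K\cup f$ contains an essential annulus.

Suppose one move takes $f\in\{s_p,s_q,\mu,t\}$ to $c$. The curve of slope $m$ is parallel to $K$ in $N(K)$. Extending the band across this parallelism gives a band $B$ from $f$ to $K$ whose band sum is unknotted. Orient $f$ compatibly with $B$. By Proposition 4, $f$ is $t$ oriented opposite to $K$.

This link $K\cup f$ bounds an annulus. Its linking number is nonzero, so all its Seifert surfaces are connected. Its band sum bounds a disc, so by (E) the band $B$ lies in an annulus $S$ with $\partial S=K\cup f$.

A regular neighbourhood $W$ of $S$ is a solid torus with core $K$. By shrinking $N(K)$, we can isotope $c$ into $W$ in the complement of $K$. Since $K$ is knotted, $\partial W$ is incompressible in $S^3\setminus K$, and hence in $S^3\setminus(K\cup c)$. It has both link components on one side and none on the other, so it is not boundary-parallel. This contradicts the hyperbolicity of $K\cup c$. ∎
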